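\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Ulrich twists of the tangent bundle]{Manifolds with nef anticanonical bundle\\ and an Ulrich twist of the tangent bundle}
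\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in all dimensions and for all integers $k$, the projective manifolds $X\subseteq\PP^N$ with $-K_X$ nef for which $T_X(k)$ is an Ulrich bundle. They are the line, the twisted cubic, the Veronese surface, and the quintic del Pezzo surface embedded by $|-2K_X|$. With no assumption on $K_X$, we show that $\bigwedge^rT_X(k)$ is not Ulrich if $r\geq1$, $k\geq0$ and $\dim X\geq4(r+k)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A vector bundle on a smooth complex projective variety $X\subseteq\PP^N$ of dimension $n$ is \emph{Ulrich} if its direct image under a finite linear projection $X\to\PP^n$ is trivial. The notion comes from commutative algebra \cite{Ulr84} and entered geometry through determinantal equations and Chow forms \cite{ES03}; see \cite{Bea18} for a survey. Such bundles are hard to construct, so one would like to know when a bundle that $X$ already carries is Ulrich.

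For the tangent bundle, this was settled by Benedetti, Montero, Prieto-Monta\~nez and Troncoso \cite{BMPT23}: it happens only for the twisted cubic and the Veronese surface. At most one twist of a given bundle can be Ulrich, however, and that twist need not be the trivial one. The general problem is thus to decide when $T_X(k):=T_X\otimes\OO_X(kH)$ is Ulrich for some $k\in\ZZ$, where $H$ is the hyperplane class. The closest earlier results are the following.

\begin{itemize}
\item Lopez and Raychaudhury \cite{LR24} solved the problem for $k\leq1$, where they found the quintic del Pezzo surface. They also excluded $k=2$ for $n\geq4$, and proved that $k\leq n+1$ for $2\leq n\leq12$.
\item For Fano manifolds and arbitrary $k$, the same authors obtained a classification when $H$ is numerically proportional to $K_X$. See \cite[Theorem 4.11]{LR24}.
\item Takahashi and Watanabe \cite{TW26} showed that if $\bigwedge^rT_X$ is Ulrich for some $0<r<n$, then $X$ is Fano, and that $X$ is the Veronese surface if moreover its Picard number is one.
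\item Weaker cohomological conditions on $T_X$ itself are studied in \cite{Cas23,BGL26}.
\end{itemize}

Ulrich bundles are globally generated, so $-K_X$ is nef whenever $T_X$ is Ulrich. In this article we extend the theorem of \cite{BMPT23} to all twists on the whole class of manifolds with $-K_X$ nef, with no restriction on the dimension, the Picard number or the polarization. We write $S_5$ for the del Pezzo surface of degree five.

\begin{mainthm}
Let $X$ be a smooth projective variety of dimension $n\geq1$ with $-K_X$ nef, for instance a Fano manifold. Let $H$ be a very ample divisor on $X$ and let $k\in\ZZ$. Then $T_X(k)$ is Ulrich with respect to $H$ if and only if $(X,\OO_X(H),k)$ is one of
\[
(\PP^1,\OO(1),-2),\qquad(\PP^1,\OO(3),0),\qquad(\PP^2,\OO(2),0),\qquad(S_5,\OO(-2K_{S_5}),1).
\]
\end{mainthm}

The new cases are those with $k\geq3$. The hypothesis on $K_X$ cannot simply be dropped, since there are many examples among curves of genus at least three \cite{LR24}. It is nevertheless superfluous when the dimension is large compared with the twist, and in that range exterior powers can be treated as well.

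\begin{theorem}\label{thm:general}
Let $r\geq1$ and $k\geq0$, and let $X\subseteq\PP^N$ be any smooth projective variety of dimension $n\geq4(r+k)$. Then $(\bigwedge^rT_X)(k)$ is not Ulrich.
\end{theorem}

For $k=0$ and $r\leq n/4$, this removes the assumption on the Picard number from \cite{TW26}. We do not obtain a classification when $-K_X$ is not nef and $n\leq4k+3$; see Question \ref{question}.

The main difficulty is that $K_X$ need not be proportional to $H$. Riemann--Roch shows that, in large dimension, the Ulrich condition forces these two classes to be far from proportional (Proposition \ref{prop:RR}). On the other hand, Mori theory allows us to write $H$ as the sum of a multiple of $-K_X$ and a second nef class. The binomial expansion of $H^n$ is then a probability distribution, and the non-negativity of its variance gives a bound in the opposite direction (Lemma \ref{lemma:binomial}). The two bounds are incompatible for $n\geq12$. In lower dimension we add Castelnuovo's inequality and two inequalities for $c_2(X)$. The proof of Theorem \ref{thm:general} is different, and uses the multiplier ideals of the intersection of $X$ with a tangent space.

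\subsection*{Outline of the article}
In \S\ref{section:prelim} we collect the results that we quote. In \S\ref{section:chern} we establish the numerical identities and inequalities. The Main Theorem is proved in \S\ref{section:proof}, according to the dimension, and Theorem \ref{thm:general} is proved in Appendix \ref{appendix}.

\section{Background and preliminaries}\label{section:prelim}

Throughout, $X$ is a smooth complex projective variety of dimension $n$, embedded by a very ample divisor $H$, and $d=H^n$. We put $A=-K_X$ and $c_2=c_2(X)$. For a class $\gamma$ of codimension $i$ we write $\langle\gamma\rangle=\gamma\cdot H^{n-i}/d$, and we set
\[
q=\langle A\rangle,\qquad b=\langle A^2\rangle,\qquad c=\langle c_2\rangle,\qquad c'=\langle A\,c_2\rangle.
\]

\subsection{Ulrich bundles}
A bundle $E$ is Ulrich if and only if $\HH^i(X,E(-t))=0$ for all $i$ and all $1\leq t\leq n$. We use the following standard consequences (see \cite[Lemma 3.2]{LR24}).
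\begin{itemize}
\item $E$ is globally generated, and $\HH^i(X,E(t))=0$ for $0<i<n$ and all $t\in\ZZ$.
\item The restriction of $E$ to a smooth linear section of positive dimension is Ulrich.
\item The bundle $E^{\rm ul}=E^\vee\otimes\OO_X(K_X+(n+1)H)$ is Ulrich.
\item $\langle c_1(E)\rangle=\frac12\operatorname{rk}(E)(n+1-q)$.
\end{itemize}

For $r=1$, parts (a) and (b) of the next lemma are in \cite[Lemmas 4.2 and 4.3]{LR24}. Part (a) in general is in \cite{TW26}.

\begin{lemma}\label{lemma:basic}
Assume that $E=(\bigwedge^rT_X)(k)$ is Ulrich, with $1\leq r\leq n$, and put $j=n-r-k$.
\begin{itemize}
\item[(a)] $q=n(n+1-2k)/(n+2r)$.
\item[(b)] If $r<n$, then $\HH^0(X,K_X+jH)=0$.
\item[(c)] If $\ell\subseteq X$ is a line with $A\cdot\ell\geq r+1$, then $A\cdot\ell\leq j$.
\end{itemize}
\end{lemma}

\begin{proof}
The formula for $c_1(E)$ reads $rq/n+k=(n+1-q)/2$, which is (a).

We have $E^{\rm ul}=\Omega_X^r(K_X+(j+r+1)H)$. Let $X'$ be a general linear section of codimension $r$. Its conormal bundle gives an inclusion $\OO_{X'}(-r)\subseteq\Omega^r_X|_{X'}$. Hence $\OO_{X'}(K_X+jH)$ is a subsheaf of $E^{\rm ul}(-1)|_{X'}$, and has no sections. A non-zero section of $K_X+jH$ would remain non-zero on a general $X'$, so (b) follows.

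In (c), the normal bundle of $\ell$ in $X$ has degree $A\cdot\ell-2\geq r-1$, and its summands have degree at most $1$. So $\OO(2)\oplus\OO(1)^{\oplus(r-1)}$ is a direct summand of $T_X|_\ell$. Therefore the globally generated bundle $E^{\rm ul}|_\ell$ has a summand of degree $j-A\cdot\ell$.
\end{proof}

We will need the following results of Lopez and Raychaudhury \cite[Theorems 3 and 4, Lemmas 4.2(i) and 4.3(iii), Proposition 4.9]{LR24}. The case $k=0$ is \cite{BMPT23}.

\begin{theorem}\label{thm:LR}
Assume that $T_X(k)$ is Ulrich.
\begin{itemize}
\item[(a)] If $k\leq1$, then $(X,\OO_X(H),k)$ is one of the four triples of the Main Theorem. All four occur.
\item[(b)] If $k=2$, then $n\leq3$.
\item[(c)] $K_X$ is not numerically trivial.
\item[(d)] If $2k\leq n$, then $\HH^i(X,\OO_X)=0$ for all $i>0$.
\end{itemize}
\end{theorem}

\subsection{Extremal rays}\label{subsection:rays}
Suppose that $q>0$. The \emph{nef value} $\tau$ is the least real number such that $K_X+\tau H$ is nef. Intersecting with $H^{n-1}$ gives $\tau\geq q$. By the cone theorem there is an extremal ray $R$ on which $K_X+\tau H$ vanishes. Its \emph{length} $l$, the least value of $A\cdot C$ over the rational curves $C$ with class in $R$, is at most $n+1$ (see \cite[Chapters 6 and 7]{Deb01}).

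\begin{theorem}\label{thm:rays}
Let $\varphi$ be the contraction of $R$.
\begin{itemize}
\item[(a)] \textup{(Ionescu, Wi\'sniewski \cite{Wis91})} Every positive-dimensional fibre $F$ of $\varphi$ satisfies
\[
\dim\operatorname{Exc}(\varphi)+\dim F\geq n+l-1.
\]
\item[(b)] \textup{(Andreatta--Occhetta \cite{AO02})} If $\varphi$ is birational and $l=n-1$, then $\varphi$ is the blow-up of a smooth variety at a point.
\end{itemize}
\end{theorem}

\subsection{Bounds for the second Chern class}
Put
\[
U=A^2-(n+2)AH+\tbinom{n+2}{2}H^2.
\]
If $A$ is nef and $\gamma$ is a product of $n-2$ nef classes, then
\begin{equation}\label{eq:c2}
0\leq c_2\cdot\gamma\leq U\cdot\gamma.
\end{equation}
The first inequality is a theorem of Ou \cite[Corollary 1.5]{Ou23}. For the second, let $J$ be the bundle of first jets of $\OO_X(H)$. It is an extension of $\OO_X(1)$ by $\Omega_X^1(1)$, so $c_1(J)^2-c_2(J)=U-c_2$. This Segre class is non-negative on $\gamma$ because $J$ is globally generated.

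\section{Chern classes and linear projections}\label{section:chern}

\subsection{The binomial expansion of the degree}
Assume that $n\geq3$, and that $A$ and $K_X+\theta H$ are nef for some $\theta>0$. Then
\[
H=a+m,\qquad\text{where}\quad a=\frac A\theta\quad\text{and}\quad m=\frac{K_X+\theta H}{\theta}\quad\text{are nef.}
\]
The numbers $p_i=\binom ni a^im^{n-i}/d$, for $0\leq i\leq n$, are non-negative and have sum $1$. Let $I$ be a random variable taking the value $i$ with probability $p_i$. We write $\EE$ for the mean.

\begin{lemma}\label{lemma:binomial}
With this notation, the following hold.
\begin{itemize}
\item[(a)] $\EE[I]=nq/\theta$ and $\EE[I(I-1)]=n(n-1)b/\theta^2$.
\item[(b)] $q^2-b\leq q(\theta-q)/(n-1)$.
\item[(c)] For every integer $s$,
\[
\frac{n-2}{\theta}\,c'-sc\ \leq\ \Big\langle U\sum_{i>s}(i-s)\tbinom{n-2}{i}a^im^{n-2-i}\Big\rangle.
\]
\end{itemize}
\end{lemma}

\begin{proof}
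Differentiating $\sum p_it^i=(ta+m)^n/d$ once and twice at $t=1$ gives (a). The inequality $\EE[I^2]\geq\EE[I]^2$ then becomes $(n-1)b\geq nq^2-\theta q$, which is (b). For (c), multiply the identity
\[
\big((n-2)a-sH\big)H^{n-3}=\sum_{i=0}^{n-2}(i-s)\tbinom{n-2}{i}a^im^{n-2-i}
\]
by $c_2$. Apply the lower bound in \eqref{eq:c2} to the terms with $i<s$, and the upper bound to those with $i>s$.
\end{proof}

\subsection{The direct image of the structure sheaf}
Until the end of \S\ref{subsection:six} we work under the following assumptions, which will turn out to be contradictory.

\begin{setting}\label{setting}
The divisor $A=-K_X$ is nef, $T_X(k)$ is Ulrich, and $3\leq k\leq n/2$. We put $j=n-k-1$.
\end{setting}

By Lemma \ref{lemma:basic}(a),
\begin{equation}\label{eq:q}
q=\frac{n(n+1-2k)}{n+2}=n-2k-1+2y>0,\qquad\text{where}\quad y:=\frac{2k+1}{n+2}<1.
\end{equation}

Let $\pi\colon X\to\PP^n$ be a general linear projection. We have $\HH^i(X,\OO_X(t))=0$ for $0<i<n$ and all $t$. Indeed, this follows from Kodaira vanishing if $t\neq0$, and from Theorem \ref{thm:LR}(d) if $t=0$. By Horrocks' criterion,
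\[
\pi_*\OO_X\cong\bigoplus_{i=1}^d\OO_{\PP^n}(-e_i).
\]
The $e_i$ are non-negative, and exactly one of them is zero. Lemma \ref{lemma:basic}(b) and Serre duality give $\HH^n(X,\OO_X(-j))=0$, that is, $e_i\leq k+1$ for all $i$.

Let $Y$ be the random variable $k+1-e_i$, where $i$ is uniformly distributed. Thus $0\leq Y\leq k+1$. We set
\[
V=\EE[(Y-y)^2],\qquad W=\EE[(Y-y)^3],\qquad\Phi=\EE\big[\tbinom Y2\big],\qquad\Psi=\EE\big[\tbinom Y3\big].
\]

\begin{proposition}\label{prop:RR}
We have $\EE[Y]=y$, and
\begin{align}
(12-n)V&=n+1-\frac{q^2}{n}-4(q^2-b),\label{eq:V}\\
c&=6V-\frac{n+1}{2}+\frac32q^2-b,\label{eq:c}\\
c'&=4W+q(c+b-q^2).\label{eq:c'}
\end{align}
\end{proposition}

\begin{proof}
Put $A_0=A-qH$ and $\sigma=\frac1{12}\big((n+1)H^2-A^2+2c_2\big)$. Then $\langle A_0\rangle=0$ and $\langle A_0^2\rangle=b-q^2$. Up to terms of codimension at least four,
\[
\frac{\td(X)}{\pi^*\td(\PP^n)}=e^{(A-(n+1)H)/2}\Big(1+\frac\sigma2\Big).
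\]
Since $k+1+(q-n-1)/2=y$, the Grothendieck--Riemann--Roch theorem for $\pi$ and $\OO_X$ shows that $\EE[(Y-y)^i]/i!$ is obtained, for $i\leq3$, by applying $\langle\,\cdot\,\rangle$ to the codimension $i$ part of $e^{A_0/2}(1+\sigma/2)$. Hence $\EE[Y]=y$, and
\[
V=\langle\sigma\rangle-\frac{q^2-b}{4},\qquad
W=\Big\langle\frac{A_0^3}{8}+\frac32A_0\sigma\Big\rangle=\frac{q(q^2-b)+c'-qc}{4}.
\]
These are \eqref{eq:c} and \eqref{eq:c'}.

We apply the same theorem to $T_X(k)$, whose direct image is trivial. Up to terms of codimension at least three,
\[
\frac{\ch(T_X)}{n}=e^{A/n}\Big(1+\frac{(n+1)H^2-12\sigma}{2n}-\frac{A^2}{2n^2}\Big).
\]
Moreover $A/n+kH+(A-(n+1)H)/2=\frac{n+2}{2n}A_0$ by \eqref{eq:q}. In codimension two we obtain
\[
-\frac{(n+2)^2}{4n^2}(q^2-b)+\Big(1-\frac{12}{n}\Big)\langle\sigma\rangle+\frac{n+1}{n}-\frac{b}{n^2}=0.
\]
Substituting $\langle\sigma\rangle=V+(q^2-b)/4$ and multiplying by $n$ gives \eqref{eq:V}.
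\end{proof}

Eliminating $V$ between \eqref{eq:V} and \eqref{eq:c} recovers the relation of \cite[Lemma 4.3(vii)]{LR24}. What matters for us is that $V$ is the variance of a bounded non-negative variable with known mean.

\begin{example}
The computation leading to \eqref{eq:V} also applies to the two surfaces of the Main Theorem, for which $b=q^2$. For the Veronese surface, $q=3/2$ and the $e_i$ are $0,1,1,1$, so $V=3/16$. For $S_5$, we have $q=1/2$ and the values $0,1,2$ occur $1,13,6$ times, so $V=23/80$. In both cases $10V=3-q^2/2$.
\end{example}

The binomial moments are related to $V$ and $W$ by
\begin{equation}\label{eq:moments}
V=2\Phi+y(1-y),\qquad W=6\Psi+6(1-y)\Phi+y(1-y)(1-2y).
\end{equation}

\begin{lemma}\label{lemma:castelnuovo}
We always have $\Phi\leq ky/2$ and $\Psi\geq\Phi-2y/3$. Moreover:
\begin{itemize}
\item[(a)] if $k=3$, then $yd$ is an integer $\geq10$, $\ \Psi\geq\Phi-y/2$, and $\Phi/y\leq\frac23+\frac{10}{3yd}$;
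\item[(b)] if $k=4$, then $\Phi/y\leq4/3$.
\end{itemize}
\end{lemma}

\begin{proof}
The first two inequalities follow from $0\leq Y\leq k+1$ and from the identity $\binom Y3-\binom Y2+\frac23Y=\frac16Y(Y-3)^2$.

Let $h_t$ be the number of indices $i$ with $e_i\leq t$, so that $h_0=1$. Summation by parts gives
\begin{equation}\label{eq:h}
yd=\sum_{t=0}^kh_t,\qquad\Phi d=\sum_{t=0}^k(k-t)h_t,\qquad\Psi d=\sum_{t=0}^k\tbinom{k-t}{2}h_t.
\end{equation}
As $y<1$, we have $h_t<d$ for $t\leq k$. In particular $d\geq2$.

The number $h_t$ is the rank of the restriction map from $\HH^0(X,\OO_X(t))$ to a general zero-dimensional linear section. Thus $h_1\geq2$. By the uniform position theorem, Castelnuovo's inequality $h_{s+t}\geq\min\{d,h_s+h_t-1\}$ holds \cite[Chapter III, \S\S1--2]{ACGH85}. Therefore
\[
h_{s+t}\geq h_s+h_t-1\quad\text{for }s+t\leq k,\qquad\text{and}\qquad h_t\geq t+1\quad\text{for }t\leq k.
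\]
If $k=3$, we deduce that $yd\geq10$ and
\begin{align*}
(y-2\Phi+2\Psi)d&=h_3-h_2-h_1+1\geq0,\\
(3\Phi-2y)d&=7+4h_1+h_2-2h_3\leq9+2h_1-h_2\leq10.
\end{align*}
If $k=4$, then $yd\geq15$ and $(\Phi-y)d=3+2h_1+h_2-h_4\leq4+2h_1-h_2\leq5$.
\end{proof}

\section{Manifolds with an Ulrich twist of the tangent bundle}\label{section:proof}

We keep Setting \ref{setting}. We first find a small value of $\theta$ for which Lemma \ref{lemma:binomial} applies, and then argue according to the dimension.

\subsection{The nef value}

\begin{lemma}\label{lemma:nefvalue}
Either $\tau\leq j$, or the following holds: $n=2k$, $\tau=j+\frac12$, and $X$ contains a divisor $D\cong\PP^{n-1}$ with $\OO_D(D)\cong\OO(-1)$ and $\OO_D(H)\cong\OO(2)$.
\end{lemma}

\begin{proof}
Suppose that $\tau>j$, and note that $j\geq n/2-1\geq2$. Let $R$ and $l$ be as in \S\ref{subsection:rays}, and let $C$ be a rational curve in $R$ with $l=A\cdot C=\tau H\cdot C$. By Lemma \ref{lemma:basic}(c), $C$ is not a line. Hence
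\[
n+1\geq l\geq2\tau>2j\geq n-2.
\]

Assume that the contraction of $R$ is of fibre type. By Theorem \ref{thm:rays}(a) its target has dimension at most two, so $(K_X+\tau H)^3\equiv0$. For $\theta=\tau$ we therefore have $p_i=0$ when $i<n-2$, and Lemma \ref{lemma:binomial}(a) gives $n(1-q/\tau)\leq2$. But $n\geq2j$, and $j-q=k-2y>1$ by \eqref{eq:q}. So $n(1-q/\tau)>\frac nj(j-q)>2$, a contradiction.

The contraction is thus birational, and Theorem \ref{thm:rays}(a) gives $l\leq n-1$. It follows that $l=n-1$ and $2j=n-2$, that is, $n=2k$. Since $3j>n-1$ for $n\geq6$, we have $H\cdot C=2$ and $\tau=j+\frac12$. We conclude by Theorem \ref{thm:rays}(b).
\end{proof}

Unless stated otherwise, we now take
\[
\theta=j\quad\text{if }n>2k,\qquad\theta=j+\tfrac12\quad\text{if }n=2k.
\]
Combining \eqref{eq:V} with Lemma \ref{lemma:binomial}(b), we get
\begin{equation}\label{eq:key}
(12-n)V\ \geq\ n+1-\frac{q^2}{n}-\frac{4q(\theta-q)}{n-1}.
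\end{equation}

\subsection{Reduction to three cases}

\begin{proposition}\label{prop:three}
The pair $(n,k)$ is one of $(6,3)$, $(7,3)$, $(8,4)$.
\end{proposition}

\begin{proof}
By \eqref{eq:q} we have $2(\theta-q)\leq2k+1-4y<n-q$ and $n-q>1$. So $n-1$ times the right-hand side of \eqref{eq:key} is larger than
\[
n^2-1-q^2-2q(n-q)=(n-q)^2-1>0.
\]
Since $V\geq0$, this forces $n\leq11$.

Apart from the three pairs in the statement, nine pairs satisfy $6\leq2k\leq n\leq11$. For each of them, \eqref{eq:key} and the first formula in \eqref{eq:moments} give the lower bound for $\Phi/y$ shown, rounded down, in Table \ref{table:nine}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$(n,k)$&$(8,3)$&$(9,3)$&$(9,4)$&$(10,3)$&$(10,4)$&$(10,5)$&$(11,3)$&$(11,4)$&$(11,5)$\\\hline
$q$&$\frac{12}5$&$\frac{36}{11}$&$\frac{18}{11}$&$\frac{25}6$&$\frac52$&$\frac56$&$\frac{66}{13}$&$\frac{44}{13}$&$\frac{22}{13}$\\
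$y$&$\frac7{10}$&$\frac7{11}$&$\frac9{11}$&$\frac7{12}$&$\frac34$&$\frac{11}{12}$&$\frac7{13}$&$\frac9{13}$&$\frac{11}{13}$\\
$\theta$&$4$&$5$&$4$&$6$&$5$&$\frac92$&$7$&$6$&$5$\\\hline
$\Phi/y\geq$&$0.93$&$1.38$&$1.49$&$2.30$&$2.40$&$2.56$&$5.10$&$5.20$&$5.53$\\
$\Phi/y\leq$&$\frac{19}{21}$&$1$&$\frac43$&$\frac32$&$2$&$\frac52$&$\frac32$&$2$&$\frac52$\\\hline
\end{tabular}
\medskip
\caption{Incompatible bounds for $\Phi/y$.}\label{table:nine}
\end{table}

The upper bounds come from Lemma \ref{lemma:castelnuovo}. For $n\geq10$ we use $\Phi/y\leq k/2$, and for $n=9$ we use parts (a) and (b). For $(8,3)$, the integer $yd=7d/10$ is a multiple of $7$, hence at least $14$, and (a) gives $19/21$. In every column the two bounds contradict each other.
\end{proof}

In the three remaining cases, Proposition \ref{prop:RR} and \eqref{eq:moments} express $\Phi$ and $c$ in terms of $b$. They also turn the lower bound for $\Psi$ of Lemma \ref{lemma:castelnuovo} into a lower bound for $c'$. We use $\Psi\geq\Phi-y/2$ for $k=3$ and $\Psi\geq\Phi-2y/3$ for $k=4$. The outcome is Table \ref{table:three}.

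\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(n,k)$&$q$&$y$&$\Phi$&$c$&$c'\geq$\\\hline
$(6,3)$&$\frac34$&$\frac78$&$\frac13b+\frac13$&$3b+2$&$12b-\frac34$\\
$(7,3)$&$\frac{14}9$&$\frac79$&$\frac25b-\frac{13}{45}$&$\frac{19}5b-\frac{14}5$&$\frac{96}5b-\frac{1184}{45}$\\
$(8,4)$&$\frac45$&$\frac9{10}$&$\frac12b+\frac34$&$5b+6$&$18b+\frac{47}5$\\\hline
\end{tabular}
\medskip
\caption{The three remaining cases.}\label{table:three}
\end{table}

\subsection{Dimensions seven and eight}

\begin{proposition}\label{prop:78}
The cases $(n,k)=(7,3)$ and $(8,4)$ do not occur.
\end{proposition}

\begin{proof}
Let $(n,k)=(7,3)$. Here $\theta=3$, $\EE[I]=\frac{98}{27}$, $b=\frac3{14}\EE[I(I-1)]$ and $U=18a^2+45am+36m^2$. Lemma \ref{lemma:binomial}(c) with $s=4$ gives
\[
\tfrac53c'-4c\leq\langle Ua^5\rangle=\tfrac{12}7p_5+\tfrac{45}7p_6+18p_7\leq\tfrac{18}5\EE[(I-3)(I-4)],
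\]
the last inequality holding term by term. By Table \ref{table:three}, however,
\[
\tfrac53c'-4c\geq\tfrac{84}5b-\tfrac{4408}{135}=\tfrac{18}5\EE[(I-3)(I-4)]+\tfrac{344}{135}.
\]

Let $(n,k)=(8,4)$. Here $\theta=\frac72$, $\EE[I]=\frac{64}{35}$, $b=\frac7{32}\EE[I(I-1)]$ and $U=\frac{89}4a^2+55am+45m^2$. Taking $s=3$, we get
\begin{align*}
\tfrac{12}7c'-3c&\leq\langle U(3a^6+12a^5m+15a^4m^2)\rangle\\
&=\tfrac{135}{14}p_4+\tfrac{195}8p_5+\tfrac{645}{16}p_6+54p_7+\tfrac{267}4p_8\leq3\,\EE[(I-1)(I-2)].
\end{align*}
By Table \ref{table:three},
\[
\tfrac{12}7c'-3c\geq\tfrac{111}7b-\tfrac{66}{35}=\tfrac{111}{32}\Big(\EE[(I-1)(I-2)]+\tfrac{58}{35}\Big)-\tfrac{66}{35}.
\]
This is larger than $3\,\EE[(I-1)(I-2)]$, because $(I-1)(I-2)\geq0$.
\end{proof}

\subsection{Dimension six}\label{subsection:six}
For $(n,k)=(6,3)$ the value $\theta=\frac52$ is too large for the preceding argument. We first exclude the second alternative of Lemma \ref{lemma:nefvalue}.

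\begin{lemma}\label{lemma:six}
If $(n,k)=(6,3)$, then $K_X+2H$ is nef.
\end{lemma}

\begin{proof}
Otherwise $X$ contains a divisor $D\cong\PP^5$ as in Lemma \ref{lemma:nefvalue}. By adjunction $\OO_D(A)\cong\OO(5)$, so
\[
DH^5=32,\qquad D^2H^4=-16,\qquad ADH^4=80.
\]
The bundle $T_X(D)|_D$ contains $T_{\PP^5}(-1)$, and so has non-zero sections. They lift to $X$, because $\HH^1(X,T_X)=0$ by the Ulrich condition. On a general curve section $C$ we thus get an injection $\OO_C(2H-D)\to T_X(2H)|_C$. The target has no sections, since $T_X(3H)|_C$ is Ulrich. Consequently, in the notation of \eqref{eq:h},
\[
1+h_1+h_2=h^0(C,\OO_C(2H))\leq D\cdot C=32.
\]
As $h_1\leq h_2$, we get $h_1\leq15$ and $\Phi d=3+2h_1+h_2\leq49$. Now $\Phi=(b+1)/3\geq1/3$, so $d\leq147$. Also $yd=7d/8$ is an integer $\geq10$, so $d\geq16$.

The Hodge index theorem for $A+D$ on a surface section gives
\[
144\,d\leq d\cdot(A+D)^2H^4\leq\big((A+D)H^5\big)^2=\big(\tfrac34d+32\big)^2.
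\]
The resulting inequality fails for $d=16$ and for $d=147$. By convexity it fails on the whole interval between them.
\end{proof}

\begin{proposition}\label{prop:6}
The case $(n,k)=(6,3)$ does not occur.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:six} we may take $\theta=2$. Then $\EE[I]=\frac94$, $b=\frac2{15}\EE[I(I-1)]$ and $U=16a^2+40am+28m^2$. Lemma \ref{lemma:binomial}(c) with $s=2$ gives
\[
5(c'-c)\leq5\langle U(a^4+2a^3m)\rangle=14p_3+36p_4+60p_5+80p_6.
\]
By Table \ref{table:three},
\begin{align*}
5(c'-c)\geq45b-\tfrac{55}4&=\EE[(I-1)(6I-11)]\\
&=11p_0+p_2+14p_3+39p_4+76p_5+125p_6.
\end{align*}
Comparing the two, we see that $p_i=0$ for $i\notin\{1,3\}$. Since $\EE[I]=\frac94$, both $p_1$ and $p_3$ are positive. Together with $p_2=0$, this contradicts the Khovanskii--Teissier inequality $(a^2m^4)^2\geq(am^5)(a^3m^3)$ for nef classes \cite[\S1.6]{Laz04}.
\end{proof}

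\subsection{Conclusion}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{thm:LR}(a), the four triples occur and they are the only ones with $k\leq1$. Suppose that $-K_X$ is nef and that $T_X(k)$ is Ulrich with $k\geq2$. By Theorem \ref{thm:LR}(c) the nef class $A$ is not numerically trivial, so $q>0$. Lemma \ref{lemma:basic}(a) then gives $n\geq2k$, and Theorem \ref{thm:LR}(b) gives $k\geq3$. We are therefore in Setting \ref{setting}, which is impossible by Propositions \ref{prop:three}, \ref{prop:78} and \ref{prop:6}.
\end{proof}

Our results leave the following question open.

\begin{question}\label{question}
Is there a smooth projective variety of dimension $n\geq3$ on which some $T_X(k)$ is Ulrich? By the Main Theorem it would contain a curve $C$ with $K_X\cdot C>0$, and by Theorem \ref{thm:general} it would satisfy $n\leq4k+3$.
\end{question}

\appendix
\section{Arbitrary manifolds of large dimension}\label{appendix}

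In this appendix $-K_X$ is no longer assumed to be nef. We prove Theorem \ref{thm:general} by producing a section that contradicts Lemma \ref{lemma:basic}(b). The argument follows the usual approach to adjoint linear systems through multiplier ideals, as developed by Ein--Lazarsfeld, Kawamata and Helmke; see \cite{Hel97} and \cite[Chapters 9 and 10]{Laz04}.

\begin{proposition}\label{prop:nonvanishing}
Let $u$ and $\tau$ be positive integers with $2u+2\leq\tau\leq n-u$. Assume that $K_X+\tau H$ is nef and has degree zero on a line $\ell\subseteq X$. Then $\HH^0(X,K_X+(n-u)H)\neq0$.
\end{proposition}

\begin{proof}
Put $j=n-u$. By the base point free theorem, $\OO_X(K_X+\tau H)=f^*B$ for a morphism $f\colon X\to\overline X$ to a projective variety and an ample line bundle $B$ on $\overline X$. Fix $x\in\ell$, with ideal sheaf $\fm$, and let $F$ be the fibre of $f$ through $x$. Let $\Lambda\cong\PP^n$ be the embedded tangent space at $x$, and let $\fa\subseteq\OO_X$ be the ideal sheaf of $X\cap\Lambda$. Then $\fa\subseteq\fm^2$, and both $\fa(H)$ and $\fm(H)$ are globally generated. We have $\fa\neq0$, since $X$ is not a linear space.

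\smallskip
\emph{Step 1. Every irreducible closed subset $Z\subseteq X\cap\Lambda$ not contained in $F$ has dimension at most $n+1-\tau$.}

Since $-K_X\cdot\ell=\tau$, the line $\ell$ moves in an irreducible family of lines in $X$ through $x$ of dimension at least $\tau-2$ (see \cite[Chapter 2]{Deb01}). These lines sweep out a cone $\Gamma\subseteq F\cap\Lambda$ of dimension at least $\tau-1$.

There is a non-empty closed subset $Z'\subseteq Z$ that is disjoint from $F$ and has $\dim Z'\geq\dim Z-1$. Indeed, take $Z'=Z$ if $f(Z)$ is a point, and otherwise intersect $Z$ with the preimage of a very ample divisor missing $f(x)$. Then $Z'$ and $\Gamma$ are disjoint in $\Lambda\cong\PP^n$, so $\dim Z'+\dim\Gamma\leq n-1$. The claim follows.

\smallskip
\emph{Step 2. Let $t,s\geq0$ be rational numbers, and let $\Sigma$ be the subscheme defined by the multiplier ideal $\JJ(\fa^t\cdot\fm^s)$. If $\Sigma$ has an irreducible component of dimension $z$ with $t+s+z<j$, then $\HH^0(X,K_X+jH)\neq0$.}

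By the Nadel and Kodaira vanishing theorems, for every integer $p>t+s$ the sheaf $\OO_\Sigma(K_X+pH)$ has no higher cohomology, and all its sections lift to $X$. Cut $\Sigma$ with $z$ general hyperplanes, to obtain a scheme $\Sigma'$ with an isolated point. Since $j-z>t+s$, the Koszul complex shows that
\[
\HH^0(\Sigma,K_X+jH)\longrightarrow\HH^0(\Sigma',K_X+jH)
\]
is surjective. The target is non-zero, which proves the claim.

\smallskip
\emph{Step 3.} Let now $\Sigma$ be the subscheme defined by $\JJ(\fa^u)$. Its support lies in $X\cap\Lambda$. There are three possibilities.

If $\Sigma$ is empty, choose a rational number $t$ with $u<t<n/2$ and $\JJ(\fa^t)=\OO_X$. The product $\fa^t\cdot\fm^{n-2t}$ has order at least $n$ at $x$, so its multiplier ideal vanishes exactly at $x$. Step 2 applies, because $t+(n-2t)<j$.

If $\Sigma$ has a component $Z$ not contained in $F$, then $u+\dim Z\leq u+n+1-\tau<j$ by Step 1. Again Step 2 applies.

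Finally, suppose that $\Sigma$ is non-empty and supported in $F$. Then $f|_\Sigma$ factors through an Artinian scheme, so $f^*B$ is trivial on $\Sigma$. Hence $\OO_\Sigma(K_X+jH)\cong\OO_\Sigma((j-\tau)H)$, which has a non-zero section because $j\geq\tau$. This section lifts to $X$ by Nadel vanishing, since $j>u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $u=r+k$, so that $n\geq4u$, and suppose that $(\bigwedge^rT_X)(k)$ is Ulrich. By Lemma \ref{lemma:basic}(a), the nef value satisfies
\[
\tau\geq q=n+1-2u+\frac{2r(2u-1)}{n+2r}>n+1-2u\geq\max\Big\{\frac n2+1,\ 2u+1\Big\}.
\]
By \S\ref{subsection:rays} there is a rational curve $\ell$ with $\tau H\cdot\ell=A\cdot\ell\leq n+1$. So $\ell$ is a line, $\tau$ is an integer, and $\tau\geq2u+2>r+1$. Lemma \ref{lemma:basic}(c) gives $\tau\leq n-u$. Proposition \ref{prop:nonvanishing} now yields a non-zero section of $K_X+(n-u)H$, contradicting Lemma \ref{lemma:basic}(b).
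\end{proof}

\end{document}
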